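# Directed Multicut is W[1]-Hard on Planar Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a digraph $G$, a list of $\ell$ terminal pairs and an integer $p$, the Directed Multicut problem asks whether $p$ deletions can destroy every path from a source to its own sink. Pilipczuk and Wahlström (SODA '16) proved that the problem is W[1]-hard parameterized by $p+\ell$. With this parameter it is fixed-parameter tractable on acyclic digraphs and, for arc deletion, on Eulerian digraphs. We settle the planar case by showing that the problem remains W[1]-hard there.

Planarity does not even yield a square-root speedup. Assuming the Exponential Time Hypothesis (ETH), no $f(p,\ell)\,n^{o(p/\log p)}$ time algorithm exists for planar digraphs, so exhaustive search is nearly optimal. Under the same assumption, no fixed-parameter algorithm approximates the planar problem within a factor of $10/9-\varepsilon$. When $p$ is the only parameter, the lower bounds hold on planar acyclic digraphs, with factor $8/7-\varepsilon$. The proofs rest on an acyclic orientation of the square grid in which the wires of two variables cross at no cost.

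## 1 Introduction

Multicut is one of the central problems in the parameterized study of graph separation. We consider its directed version.

> **Directed Multicut**
>
> *Input:* An $n$-vertex digraph $G$, terminal pairs $(s_1,t_1),\dots,(s_\ell,t_\ell)$, and an integer $p$.
>
> *Parameter:* $p+\ell$
>
> *Question:* Is there a set $F$ of size at most $p$ such that $G\setminus F$ has no $s_i\to t_i$ path for any $i$?

In the *arc version*, $F$ consists of arcs. In the *vertex version*, it consists of nonterminal vertices. All our results hold for both versions.

Undirected Multicut is fixed-parameter tractable (FPT) parameterized by $p$ alone [1, 15], whereas the directed problem is W[1]-hard with this parameter [15]. The directed problem is FPT for two terminal pairs [4] and for three [9]. For four pairs, Pilipczuk and Wahlström [16] proved W[1]-hardness and ruled out running time $f(p)\,n^{o(p/\log p)}$ under ETH. Chitnis and Feldmann [3] then excluded an FPT approximation within $59/58-\varepsilon$, again for four pairs, under the stronger Gap-ETH.

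Restricting the digraph can restore tractability. With parameter $p+\ell$, the problem is FPT on acyclic digraphs [12], and its arc version is FPT on Eulerian digraphs [7]. The authors of the latter result, Galby, Sharma and van der Steenhoven, name planar digraphs as a natural class on which the hard directed cut problems are still poorly understood.

There were reasons to expect planarity to help. Planar digraphs admit polylogarithmic approximations for directed cut problems [10]. Undirected planar Multicut with $t$ terminals can be solved in time $f(t)\,n^{O(\sqrt t)}$ [6], extending a result for Multiway Cut [11]. The matching lower bound [14] uses cutsets whose size grows with $n$, so it says nothing about the parameter $p$. Our main result is that the lower bound of [16] nevertheless holds in the plane.

**Theorem 1.1 (main result).** *Directed Multicut on planar digraphs is W[1]-hard parameterized by $p+\ell$. Moreover, assuming ETH, the following hold on planar digraphs for every computable $f$ and every $\varepsilon>0$:*

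1. *There is no algorithm with running time $f(p,\ell)\,n^{o(p/\log p)}$.*
2. *There is no algorithm with running time $f(p,\ell)\,n^{o(\ell)}$.*
3. *There is no $(10/9-\varepsilon)$-approximation with running time $f(p,\ell)\,n^{O(1)}$.*

Here a $\rho$-approximation either returns a multicut of size at most $\rho p$ or correctly reports that none of size at most $p$ exists. Since exhaustive search takes time $n^{O(p)}$, the first bound is optimal up to the logarithm. Thus Directed Multicut, like Directed Steiner Network [5], has no square-root speedup on planar inputs.

By [12], Theorem 1.1 cannot hold for acyclic digraphs unless FPT = W[1]. The same paper shows that general acyclic digraphs are hard when $\ell$ is not a parameter. We carry this to the plane as well.

**Theorem 1.2 (acyclic digraphs).** *Directed Multicut on planar acyclic digraphs is W[1]-hard parameterized by $p$. Assuming ETH, for every computable $f$ and every $\varepsilon>0$, it has no $f(p)\,n^{o(p/\log p)}$ time algorithm and no $(8/7-\varepsilon)$-approximation in time $f(p)\,n^{O(1)}$.*

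**Our techniques.** We reduce from binary constraint satisfaction. Three ideas come from Pilipczuk and Wahlström [16]. A value is chosen by cutting a bidirected path. Such a cut is priced by the degree of the variable. A constraint is checked in an acyclic grid, where a single vertex must block both a row and a column.

In [16], each constraint has its own grid, and two opposite sides of that grid are wired to the same variable. These wires cross one another. A crossover gadget that required deletions could increase the budget quadratically, and this would destroy both the running time bound and the approximation gap.

We place the whole instance in one grid, in which each variable owns a band of rows or a band of columns. Almost all arcs point left or down. A path that turns into another band therefore drifts away from its own sink, and crossings need no deletions.

To check a constraint, we reverse a few edges, which we call *ramps*. They let a path climb to the next level of its band unless the appropriate row is blocked. Climbing must then be forbidden, so the two ends of a band have to agree on a level. A wire running backwards through the grid would let other paths drift the wrong way. We instead use a second band that runs in the same direction and lists the values in the opposite order.

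Section 2 states the known hardness results that we use and shows how to remove weights. Section 3 builds the grid and isolates what is required of the gadgets around it. Sections 4 and 5 supply these gadgets for the two theorems, and Section 6 completes the proofs. Section 7 lists open problems.

## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$. All paths are directed. A *plane* digraph is a planar digraph together with a drawing.

### 2.1 Constraint Satisfaction

> **Bipartite 2-CSP**
>
> *Input:* A bipartite graph $(U\cup V,E)$ with $m$ edges and no isolated vertices, an integer $q$, and a relation $\Pi_{uv}\subseteq[q]^2$ for each edge $uv$ with $u\in U$ and $v\in V$.
>
> *Parameter:* $m$
>
> *Question:* Is there an assignment $\varphi:U\cup V\to[q]$ with $(\varphi(u),\varphi(v))\in\Pi_{uv}$ for every $uv\in E$?

We call the vertices *variables* and the edges *constraints*. The problem 2-CSP is defined in the same way, without bipartiteness. We use the following published results, where $f$ is any computable function.

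* $k$-Clique is W[1]-hard and, under ETH, has no $f(k)\,n^{o(k)}$ time algorithm [2].
* Under ETH, 2-CSP with $m$ constraints and domain size $q$ has no $f(m)\,q^{o(m/\log m)}$ time algorithm. This follows from Marx's bound for the special case of Partitioned Subgraph Isomorphism [13, Corollary 6.3].
* Under ETH, there is a $\gamma>0$ such that no $f(m)\,q^{O(1)}$ time algorithm distinguishes satisfiable 2-CSP instances from those in which every assignment violates at least $\gamma m$ constraints [8].
* If a projection game has value at most $1-\gamma$, then its $r$-fold parallel repetition has value at most $2^{-\Omega(\gamma^2r)}$, regardless of the domain size [17].

**Lemma 2.1 (hardness of the source problem).** *Bipartite 2-CSP is W[1]-hard. Assuming ETH, for every computable $f$ and every $\delta>0$:*

1. *It has no $f(m)\,q^{o(m/\log m)}$ time algorithm.*
2. *It has no $f(m)\,q^{o(|U|+|V|)}$ time algorithm.*
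3. *No $f(m)\,q^{O(1)}$ time algorithm distinguishes satisfiable instances from those in which every assignment satisfies at most $\delta m$ constraints.*

*Proof.* Given a $k$-Clique instance on the vertex set $[q]$, take variables $u_1,\dots,u_k$ and $v_1,\dots,v_k$. Let $\Pi_{u_iv_i}$ be equality, and let $\Pi_{u_iv_j}$ be adjacency for $i\ne j$. This proves W[1]-hardness and (2).

Given a 2-CSP instance, introduce a new variable for each constraint, whose values are the pairs allowed by that constraint. We may assume that such a pair exists. Replace the constraint by two projection constraints, requiring this pair to agree with the two original variables. The result is an equivalent bipartite instance with $2m$ constraints and domains of size at most $q^2$. This proves (1).

If every assignment of the original instance violates a $\gamma$ fraction of the constraints, then the new instance has value at most $1-\gamma/2$. A constant number of parallel repetitions lowers the value to $\delta$. Repetition preserves satisfiability and increases $m$ and $q$ polynomially, which proves (3).

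In both cases, we equalize the domain sizes at the end by adding values that satisfy no constraint. ∎

### 2.2 Removing Weights

It is convenient to construct a weighted instance first.

**Definition 2.2 (weighted plane instance).** A *weighted plane instance* is a plane digraph with terminal pairs, in which some nonterminal vertices are declared *deletable* and given positive integer weights. At each deletable vertex, the incoming arcs must be consecutive in the cyclic order. A *solution* is a set of deletable vertices that separates every terminal pair.

Duplicating vertices does not in general preserve planarity, so removing the weights takes a little care.

**Lemma 2.3 (removing weights).** *Given a weighted plane instance and an integer $B$, with all numbers in unary, we can construct in polynomial time planar instances of the arc version and of the vertex version with the following properties:*

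1. *The number of terminal pairs is unchanged.*
2. *For every $b<B$, each new instance has a multicut of size at most $b$ if and only if the weighted instance has a solution of weight at most $b$.*

*The construction for the arc version preserves acyclicity.*

*Proof.* For the arc version, replace every arc by $B$ parallel copies. Split each deletable vertex $a$ into a vertex $a^-$, which receives its incoming arcs, and a vertex $a^+$, which sends its outgoing arcs. Add as many arcs from $a^-$ to $a^+$ as the weight of $a$. The splitting is planar because the incoming arcs are consecutive, and it creates no cycle in an acyclic digraph.

An inclusion-minimal multicut takes all or none of each class of parallel arcs. If its size is below $B$, it can only take classes from $a^-$ to $a^+$. This proves the equivalence. Subdividing every arc makes the digraph simple and does not change the optimum.

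For the vertex version, start from this arc instance. Let $a$ be a vertex with incident arcs $e_1,\dots,e_d$ in cyclic order. Replace $a$ by a bidirected grid with $B$ rows and $d$ columns, and attach $e_i$ to the top vertex of column $i$. If $a$ was a terminal, add a new terminal in its place, joined in both directions to every vertex of the bottom row. The result is planar.

Deleting an arc is simulated by deleting the grid vertex at its tail. Conversely, let $F$ be a vertex multicut with $|F|<B$. Let $F'$ consist of the arcs whose column at either end meets $F$, so that $|F'|\le|F|$. Every grid has a row that avoids $F$, and this row connects all its columns that avoid $F$. Hence a path between terminals that avoids $F'$ lifts to a path that avoids $F$. It follows that $F'$ is an arc multicut. ∎

## 3 The General Construction: Crossing Variables in One Grid

Fix an instance of Bipartite 2-CSP. In this section we build the digraph $\Gamma$ that both reductions share. We then state the properties that the rest of a reduction must have.

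### 3.1 The grid

A *line* of a rectangular grid is a row or a column. We order rows from bottom to top and columns from left to right. Of two parallel lines, the later one in this order is called *higher*.

Each variable $u$ owns a block of $3q+4$ consecutive lines. These are rows if $u\in U$ and columns if $u\in V$, and the grid has no other lines. From lowest to highest, the lines of $u$ are

$$R^u_{q+1},\dots,R^u_1,\quad O^u,\quad T^u_1,S^u_1,T^u_2,S^u_2,\dots,S^u_q,T^u_{q+1},\quad I^u .$$

Note that the $R$-lines are numbered in the opposite direction from the $T$-lines. We call $I^u$ and $O^u$ *gates*. The common vertex of two perpendicular lines $P$ and $Q$ is denoted by $[P,Q]$.

**Definition 3.1 (the digraph $\Gamma$).** Orient every horizontal edge to the left and every vertical edge downwards. Then, for every ordered pair $(u,v)$ of adjacent variables and every $c\in[q]$, reverse two edges so as to obtain the arcs

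$$[T^u_c,I^v]\to[S^u_c,I^v]\qquad\text{and}\qquad[S^u_c,O^v]\to[T^u_{c+1},O^v].$$

These arcs are the *ramps*.

For every constraint $uv$ with $u\in U$ and every $(c,d)\in\Pi_{uv}$, the vertex $[S^u_c,S^v_d]$ is deletable with weight $1$. These vertices form the *cell* of $uv$. No other vertex of $\Gamma$ is deletable.

```
                 O^v        S^v_d        I^v
T^u_{c+1}   <---- o <-------- o <-------- o <----
                  ^           |           |
                  |           v           v
S^u_c       <---- o <-------- * <-------- o <----
                  |           |           ^
                  v           v           |
T^u_c       <---- o <-------- o <-------- o <----
```

*Figure 1: Two ramps for $u\in U$. Only one of the columns between the gates of $v$ is shown. The starred vertex is deletable if $(c,d)\in\Pi_{uv}$.*

The construction treats rows and columns symmetrically. For a row $P$, let $\mathrm{first}(P)$ and $\mathrm{last}(P)$ be its rightmost and leftmost vertices. For a column, let them be its top and bottom vertices. The following facts are immediate from the definition.

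* **(F1)** Every ramp is an edge of a gate. Hence each $R$-, $S$- or $T$-line $P$ is a path from $\mathrm{first}(P)$ to $\mathrm{last}(P)$. The $R$-lines and $T$-lines contain no deletable vertex.
* **(F2)** An arc from a line to a higher parallel line is a ramp. It joins a $T$-line and an $S$-line of the same variable.
* **(F3)** At a deletable vertex, the incoming arcs come from above and from the right, so they are consecutive.

**Lemma 3.2 (acyclicity).** *The digraph $\Gamma$ is acyclic.*

*Proof.* A cycle must use a ramp. By symmetry, assume that this ramp lies in a row $P$, which is then a gate. By (F2), no arc leaves $P$ upwards and no arc enters $P$ from below. Thus a walk that leaves $P$ never returns to it. The cycle must therefore lie inside $P$, which is impossible since $P$ is an orientation of a path. ∎

### 3.2 Climbing and confinement

The first lemma shows that stopping a path from climbing requires a deletion in every cell of the variable.

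**Lemma 3.3 (climbing).** *Let $F$ be a set of deletable vertices, let $u$ and $v$ be adjacent variables, and let $c\in[q]$. Suppose that $F$ contains no vertex of $S^u_c$ in the cell of $uv$. Then $\Gamma\setminus F$ has a path from $\mathrm{first}(T^u_c)$ to $\mathrm{last}(T^u_{c+1})$.*

*Proof.* Follow $T^u_c$ to $I^v$ and take the ramp to $S^u_c$. Follow $S^u_c$ to $O^v$, take the ramp to $T^u_{c+1}$, and follow that line to its end. By (F1), this is a path. All its deletable vertices lie on $S^u_c$ and in the cell of $uv$. ∎

The second lemma shows that one deletion per cell is enough, however a path wanders through the other blocks. For a satisfying assignment $\varphi$, define

$$F_\varphi=\bigl\{[S^u_{\varphi(u)},S^v_{\varphi(v)}]:uv\in E\bigr\}.$$

This is a set of $m$ deletable vertices.

**Lemma 3.4 (confinement).** *Let $u$ be a variable. In the statements below, "line" means a line parallel to those of $u$.*

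1. *Let $d\in[q+1]$. A path of $\Gamma$ that starts on $R^u_d$ or on a lower line never visits a line higher than $R^u_d$.*
2. *Let $\varphi$ be a satisfying assignment and let $c=\varphi(u)$. A path of $\Gamma\setminus F_\varphi$ that starts on $T^u_c$ or on a lower line never visits a line higher than $S^u_c$.*

*Proof.* The first statement follows from (F2).

For the second, assume by symmetry that $u\in U$. For each neighbor $v$ of $u$, let $K_v$ be the part of $S^u_c$ that starts at $[S^u_c,I^v]$ and ends just before the deleted vertex $[S^u_c,S^v_{\varphi(v)}]$. Let $K$ consist of all the segments $K_v$, together with $T^u_c$ and all lower rows. We show that no arc of $\Gamma\setminus F_\varphi$ leaves $K$.

Consider an arc whose tail is on $T^u_c$ or on a lower row. Its head is also on such a row, unless the arc is a ramp from $T^u_c$ to $S^u_c$. In that case its head is $[S^u_c,I^v]\in K_v$ for some neighbor $v$ of $u$.

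Now consider an arc whose tail is in $K_v$. If it is horizontal, then it points left and its head is in $K_v$, since the vertex following $K_v$ is deleted. If it points down, then its head is on $T^u_c$. It cannot point up, because ramps leave $S^u_c$ only in the $O$-gates, and $K_v$ meets no $O$-gate. ∎

### 3.3 Frames

We next attach gadgets to the boundary of $\Gamma$. They are built from paths of the following kind.

**Definition 3.5 (selector).** A *selector* $W$ for a variable $u$ has vertices

$$w_1,\hat w_1,w_2,\hat w_2,\dots,\hat w_q,w_{q+1}.$$

Consecutive vertices are joined by forward arcs if $W$ is *increasing*, by backward arcs if it is *decreasing*, and by both if it is *two-way*. Each $\hat w_c$ is deletable with weight $\deg(u)$, and the other vertices are not deletable. To *cut $W$ at $c$* means to delete $\hat w_c$.

We draw a two-way selector with the arcs entering $\hat w_c$ on one side and the arcs leaving it on the other. It then meets the condition of Definition 2.2.

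**Definition 3.6 (frame).** An *$h$-frame* is a weighted plane instance consisting of $\Gamma$, of $h$ new disjoint selectors for each variable, and of additional arcs and terminal pairs, such that:

* **(A)** For every satisfying assignment $\varphi$, deleting $F_\varphi$ and cutting all selectors of each variable $u$ at $\varphi(u)$ gives a solution.
* **(B)** Every solution meets every selector.
* **(C)** If a solution $F$ meets each selector of a variable $u$ exactly once, then for some $c\in[q]$ there is no path from $\mathrm{first}(T^u_c)$ to $\mathrm{last}(T^u_{c+1})$ in $\Gamma\setminus F$.

**Theorem 3.7 (weight of a frame).** *In an $h$-frame, the following hold:*

1. *If the 2-CSP instance is satisfiable, then there is a solution of weight $(2h+1)m$.*
2. *If there is a solution of weight $b$, then some assignment satisfies at least $(2h+2)m-b$ constraints.*

*Proof.* The degrees of the variables sum to $2m$. Hence the solution in (A) has weight $2hm+m$, which proves the first statement.

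Let $F$ be a solution of weight $b$. Call a variable *clean* if $F$ meets each of its selectors exactly once. For a clean variable $u$, let $\varphi(u)$ be a value $c$ given by (C). Assign the other variables arbitrarily.

For a constraint $e$, let $\sigma_e\in\{0,1,2\}$ be the number of its endpoints that are not clean, and let $g_e$ be the number of vertices of $F$ in its cell. By (B), the selectors of $u$ contribute at least $h\deg(u)$ to the weight of $F$. They contribute at least $(h+1)\deg(u)$ if $u$ is not clean. The cells are disjoint, so

$$b\ \ge\ 2hm+\sum_{e\in E}(\sigma_e+g_e).$$

If $u$ is a clean endpoint of $e$, then by Lemma 3.3 the set $F$ contains a vertex of $S^u_{\varphi(u)}$ in the cell of $e$. Consequently $\sigma_e+g_e\ge2$ whenever $\sigma_e\ge1$, and $g_e\ge1$ when $\sigma_e=0$.

Suppose that $\sigma_e=0$ and $g_e=1$, where $e=uv$. The single deleted vertex of the cell lies on both $S^u_{\varphi(u)}$ and $S^v_{\varphi(v)}$. Since this vertex is deletable, $\varphi$ satisfies $e$.

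Thus every constraint has $\sigma_e+g_e\ge1$, and every violated constraint has $\sigma_e+g_e\ge2$. If $\varphi$ satisfies exactly $s$ constraints, we obtain $b\ge2hm+2m-s$. ∎

## 4 Planar Digraphs: A Frame with Four Pairs per Variable

Fix a variable $u$; we omit it from the superscripts. Give $u$ two-way selectors $W$ and $Y$, an increasing selector $X$, and a decreasing selector $Z$. For every $c\in[q+1]$, add the six arcs

$$w_c\to\mathrm{first}(T_c),\qquad \mathrm{last}(T_c)\to x_c,\qquad x_c\to y_c,$$

$$w_c\to z_c,\qquad z_c\to\mathrm{first}(R_c),\qquad \mathrm{last}(R_c)\to y_c .$$

Add the four terminal pairs

$$(w_1,x_{q+1}),\qquad(x_1,y_{q+1}),\qquad(w_{q+1},z_1),\qquad(z_{q+1},y_1).$$

Let $H_4$ be the instance obtained by doing this for every variable.

**Lemma 4.1 (planarity).** *$H_4$ is a weighted plane instance.*

*Proof.* Let $u\in U$. We draw its selectors outside the grid, within the horizontal strip spanned by its rows.

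Immediately to the right of the grid, draw $Z$ vertically, with $z_c$ level with $R_c$. Further to the right, draw $W$ horizontally at the level of $O$, with $w_1$ nearest to the grid. Route the arc from $w_c$ to $\mathrm{first}(T_c)$ straight up and then left. Route the arc from $w_c$ to $z_c$ straight down and then left. As $c$ increases, $w_c$ moves right, $T_c$ moves up, and $R_c$ moves down. These arcs are therefore nested and do not cross.

Immediately to the left of the grid, draw $X$ vertically, with $x_c$ level with $T_c$. Further to the left, draw $Y$ horizontally at the level of $O$, with $y_1$ nearest to the grid. The arcs from $x_c$ and $\mathrm{last}(R_c)$ to $y_c$ are nested in the same way.

For variables in $V$, use the transposed drawing above and below the grid. The regions used by different variables are disjoint. The condition at the deletable vertices holds by (F3) and our drawing of selectors. ∎

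**Lemma 4.2 (synchronization).** *$H_4$ is a $4$-frame.*

*Proof.* We check the three properties for a fixed variable $u$.

**Property (A).** Let $c=\varphi(u)$, so all four selectors are cut at $c$. A path that leaves $\Gamma$ enters a selector of type $X$ or $Y$. From there it can reach neither $\Gamma$, nor a selector of type $W$ or $Z$, nor a selector of another variable. We consider the four pairs in turn.

* *The pair $(w_1,x_{q+1})$.* In $W$, a path from $w_1$ reaches $w_d$ only for $d\le c$. It can therefore enter $\Gamma$ only on $T_1,\dots,T_c$, or on an $R$-line of $u$ by way of $Z$. None of these lines is higher than $T_c$. By Lemma 3.4(2), the path can enter $X$ only at some $x_d$ with $d\le c$. The cut in $X$ separates these vertices from $x_{q+1}$.
* *The pair $(x_1,y_{q+1})$.* A path from $x_1$ can enter $Y$ only at some $y_d$ with $d\le c$. The cut in $Y$ separates these vertices from $y_{q+1}$.
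* *The pair $(w_{q+1},z_1)$.* A path from $w_{q+1}$ can enter $Z$ only at some $z_d$ with $d\ge c+1$. The cut in $Z$ separates these vertices from $z_1$.
* *The pair $(z_{q+1},y_1)$.* A path from $z_{q+1}$ can enter $\Gamma$ only on $R_{c+1},\dots,R_{q+1}$. By Lemma 3.4(1), it visits no $T$-line of $u$ and none of $R_1,\dots,R_c$. Hence it avoids $X$, and it can enter $Y$ only at some $y_d$ with $d\ge c+1$. The cut in $Y$ separates these vertices from $y_1$.

**Property (B).** Each of the following paths joins a terminal pair. By (F1), all its deletable vertices lie in the indicated selector.

* For $W$: traverse $W$ from $w_1$ to $w_{q+1}$, then follow $T_{q+1}$ to $x_{q+1}$.
* For $X$: traverse $X$ from $x_1$ to $x_{q+1}$, then move to $y_{q+1}$.
* For $Y$: move from $x_1$ to $y_1$, then traverse $Y$ to $y_{q+1}$.
* For $Z$: move from $w_{q+1}$ to $z_{q+1}$, then traverse $Z$ to $z_1$.

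**Property (C).** Suppose that a solution $F$ cuts the four selectors exactly at $c_W,c_X,c_Y,c_Z$. We claim that

$$c_W\le c_X\le c_Y\le c_Z\le c_W .$$

If one of these inequalities fails, then a terminal pair remains connected:

* If $c_W>c_X$, go from $w_1$ to $w_{c_W}$, along $T_{c_W}$ to $x_{c_W}$, and on to $x_{q+1}$.
* If $c_X>c_Y$, go from $x_1$ to $x_{c_X}$, then to $y_{c_X}$, and on to $y_{q+1}$.
* If $c_Y>c_Z$, go from $z_{q+1}$ to $z_{c_Z+1}$, along $R_{c_Z+1}$ to $y_{c_Z+1}$, and on to $y_1$.
* If $c_Z>c_W$, go from $w_{q+1}$ to $w_{c_W+1}$, then to $z_{c_W+1}$, and on to $z_1$.

Thus all four selectors are cut at the same value $c$. In $H_4\setminus F$, the source $w_1$ reaches $\mathrm{first}(T_c)$, and $\mathrm{last}(T_{c+1})$ reaches its sink $x_{q+1}$. Since $F$ is a solution, $\Gamma\setminus F$ has no path from $\mathrm{first}(T_c)$ to $\mathrm{last}(T_{c+1})$. ∎

## 5 Planar Acyclic Digraphs: A Frame without Cycles

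All cycles of $H_4$ lie in its two-way selectors. When the number of terminal pairs may grow with $q$, the pairs themselves can do the work of these selectors.

Give each variable three increasing selectors $W$, $X$ and $Z$. For every $c\in[q+1]$, add the arcs

$$w_c\to\mathrm{first}(T_c),\qquad \mathrm{last}(T_c)\to x_c .$$

Also add the three arcs

$$w_{q+1}\to z_1,\qquad z_{q+1}\to\mathrm{first}(R_1),\qquad \mathrm{last}(R_1)\to x_1 .$$

The terminal pairs are $(w_1,x_{q+1})$, together with $(w_d,z_d)$ and $(z_d,x_d)$ for every $d\in[q+1]$. Let $H_3$ be the instance obtained by doing this for every variable.

**Lemma 5.1 (acyclic synchronization).** *$H_3$ is an acyclic $3$-frame.*

*Proof.* For $u\in U$, draw $W$ and $X$ vertically to the right and to the left of the grid, with $w_c$ and $x_c$ level with $T_c$. Draw $Z$ to the right of $W$, running downwards from the level of $T_{q+1}$ to the level of $R_1$. The arc leaving $z_{q+1}$ passes below $W$, and the arc from $\mathrm{last}(R_1)$ reaches $X$ from below. Use the transposed drawing for $V$. This gives a weighted plane instance.

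Order the parts of $H_3$ as follows: all selectors $W$, all selectors $Z$, the grid $\Gamma$, and all selectors $X$. Every arc between two parts goes forwards in this order. Each part is acyclic, the grid by Lemma 3.2. Hence $H_3$ is acyclic.

**Property (A).** Fix $u$ and let $c=\varphi(u)$. A path from $w_1$ can enter $\Gamma$ only on $T_1,\dots,T_c$. By Lemma 3.4(2), it can enter $X$ only at $x_1,\dots,x_c$, so it does not reach $x_{q+1}$.

A path from $w_d$ to $z_d$ must traverse $W$ from $w_d$ to its end and then $Z$ from its start to $z_d$. It contains $\hat w_c$ if $c\ge d$, and it contains $\hat z_c$ otherwise.

A path from $z_d$ to $x_d$ must traverse $Z$ from $z_d$ to its end and enter $\Gamma$ on $R_1$. By Lemma 3.4(1), it avoids the $T$-lines of $u$, so it enters $X$ at $x_1$. It contains $\hat z_c$ if $c\ge d$, and it contains $\hat x_c$ otherwise.

**Property (B).** The pairs $(w_1,z_1)$, $(z_1,x_1)$ and $(z_{q+1},x_{q+1})$ are joined by paths whose deletable vertices lie only in $W$, only in $Z$ and only in $X$, respectively. The last two paths run along $R_1$.

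**Property (C).** Suppose that a solution $F$ cuts the selectors of $u$ exactly at $c_W,c_Z,c_X$. If $c_Z>c_W$, then the pair $(w_d,z_d)$ with $d=c_W+1$ remains connected. If $c_X>c_Z$, then the pair $(z_d,x_d)$ with $d=c_Z+1$ remains connected along $R_1$. Therefore $c_X\le c_W$.

Put $c=c_W$. In $H_3\setminus F$, the source $w_1$ reaches $\mathrm{first}(T_c)$, and $\mathrm{last}(T_{c+1})$ reaches $x_{q+1}$. Hence $\Gamma\setminus F$ has no path from $\mathrm{first}(T_c)$ to $\mathrm{last}(T_{c+1})$. ∎

## 6 Summary of the Reductions

Given an instance of Bipartite 2-CSP, take $h=4$ for Theorem 1.1 and $h=3$ for Theorem 1.2.

**Step 1.** Construct $H_h$, and set $p=(2h+1)m$ and $B=(2h+2)m$.

**Step 2.** Remove the weights using Lemma 2.3 with this value of $B$.

The vertex version for $h=3$ needs a different second step, because the grids in Lemma 2.3 contain cycles. In $H_3$, each deletable selector vertex has one incoming arc and one outgoing arc. Replace it by as many parallel copies as its weight. Then add an isolated vertex $t^*$, and add the pair $(a,t^*)$ for every undeletable vertex $a$ of $H_3$. These pairs are already separated, and they turn every such $a$ into a terminal. This preserves planarity, acyclicity and the optimum.

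In every case the reduction takes polynomial time and produces a digraph with $n=(mq)^{O(1)}$ vertices. By Theorem 3.7 and Lemmas 4.2 and 5.1, it has the following two properties.

1. There is a multicut of size at most $p$ if and only if the 2-CSP instance is satisfiable.
2. If every assignment satisfies at most $\delta m$ constraints, then every multicut has size at least $(2h+2-\delta)m$.

*Proof of Theorem 1.1.* For $h=4$ we have $p=9m$ and $\ell=4(|U|+|V|)\le8m$. By the first property and Lemma 2.1, the problem is W[1]-hard parameterized by $p+\ell$.

An algorithm with running time $f(p,\ell)\,n^{o(p/\log p)}$ would solve Bipartite 2-CSP in time $f'(m)\,q^{o(m/\log m)}$ for some computable $f'$, contrary to Lemma 2.1(1). In the same way, running time $f(p,\ell)\,n^{o(\ell)}$ would contradict Lemma 2.1(2).

Finally, suppose that there is an FPT $(10/9-\varepsilon)$-approximation, and put $\delta=\varepsilon$. If the 2-CSP instance is satisfiable, the algorithm returns a multicut of size at most $(10-9\varepsilon)m$. If at most $\delta m$ constraints can be satisfied, then no such multicut exists, by the second property. The algorithm therefore distinguishes the two cases, contrary to Lemma 2.1(3). ∎

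*Proof of Theorem 1.2.* For $h=3$ the digraph is planar and acyclic, and $p=7m$. The first property gives W[1]-hardness and the running time bound as above. An $(8/7-\varepsilon)$-approximation would distinguish optimum at most $7m$ from optimum at least $(8-\varepsilon)m$. By the second property, it cannot run in FPT time without contradicting Lemma 2.1(3) for $\delta=\varepsilon$. ∎

## 7 Conclusion and Open Problems

We have shown that Directed Multicut is W[1]-hard on planar digraphs parameterized by $p+\ell$, and on planar acyclic digraphs parameterized by $p$. The remaining combination, planar acyclic digraphs with parameter $p+\ell$, is FPT by [12]. In both hard cases, ETH implies that exhaustive search is nearly optimal and that no FPT approximation scheme exists.

We do not expect the constants $10/9$ and $8/7$ to be optimal, since most of the budget in our instances is spent on selectors. What is the best ratio achievable in FPT time on planar digraphs?

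Our construction also leaves open whether Directed Odd Cycle Transversal is FPT on planar digraphs. Free crossings rely on a source being allowed to reach the sinks of many other pairs, and we do not see how to express this through the parity of cycles.

## References

[1] N. Bousquet, J. Daligault, S. Thomassé. Multicut is FPT. *SIAM J. Comput.* 47(1), 2018.

[2] J. Chen, X. Huang, I. A. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. Syst. Sci.* 72(8), 2006.

[3] R. Chitnis, A. E. Feldmann. FPT inapproximability of directed cut and connectivity problems. IPEC 2019. arXiv:1910.01934.

[4] R. Chitnis, M. Hajiaghayi, D. Marx. Fixed-parameter tractability of directed multiway cut parameterized by the size of the cutset. *SIAM J. Comput.* 42(4), 2013.

[5] R. Chitnis, M. Hajiaghayi, D. Marx. Tight bounds for planar strongly connected Steiner subgraph with fixed number of terminals (and extensions). SODA 2014.

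[6] É. Colin de Verdière. Multicuts in planar and bounded-genus graphs with bounded number of terminals. *Algorithmica* 78(4), 2017.

[7] E. Galby, R. Sharma, B. van der Steenhoven. Tractability of hard digraph cut problems on Eulerian instances: treewidth reduction and reducing CMSO to unbreakable Eulerian instances. arXiv:2610.16869, 2026.

[8] V. Guruswami, B. Lin, X. Ren, Y. Sun, K. Wu. Parameterized inapproximability hypothesis under exponential time hypothesis. STOC 2024.

[9] M. Hatzel, L. Jaffke, P. T. Lima, T. Masařík, M. Pilipczuk, R. Sharma, M. Sorge. Fixed-parameter tractability of Directed Multicut with three terminal pairs parameterized by the size of the cutset: twin-width meets flow-augmentation. SODA 2023.

[10] K. Kawarabayashi, A. Sidiropoulos. Embeddings of planar quasimetrics into directed $\ell_1$ and polylogarithmic approximation for directed sparsest-cut. FOCS 2021.

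[11] P. N. Klein, D. Marx. Solving planar $k$-terminal cut in $O(n^{c\sqrt k})$ time. ICALP 2012.

[12] S. Kratsch, M. Pilipczuk, M. Pilipczuk, M. Wahlström. Fixed-parameter tractability of multicut in directed acyclic graphs. *SIAM J. Discrete Math.* 29(1), 2015.

[13] D. Marx. Can you beat treewidth? *Theory of Computing* 6, 2010.

[14] D. Marx. A tight lower bound for planar multiway cut with fixed number of terminals. ICALP 2012.

[15] D. Marx, I. Razgon. Fixed-parameter tractability of multicut parameterized by the size of the cutset. *SIAM J. Comput.* 43(2), 2014.

[16] M. Pilipczuk, M. Wahlström. Directed multicut is W[1]-hard, even for four terminal pairs. SODA 2016; *ACM Trans. Comput. Theory* 10(3), 2018.

[17] A. Rao. Parallel repetition in projection games and a concentration bound. *SIAM J. Comput.* 40(6), 2011.
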